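# Eisenstein series, Selberg zeta functions and the trace formula with non-unitary twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar and Monheim continued the Eisenstein series of a Fuchsian lattice twisted by a representation that is unitary at the cusps. We construct meromorphic Eisenstein families, with their functional equation, for arbitrary finite-dimensional twists and in finite or infinite covolume. When the cusp monodromy is non-expanding, we show that these families continue the usual series. For such twists we also prove the factorization and functional equation of the Selberg zeta function and, for lattices, a Selberg trace formula.

## 1. Introduction

Throughout, $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$ is a finitely generated, non-elementary, non-cocompact Fuchsian group, possibly with torsion. Put $X=\Gamma\backslash\mathbb H$, and let $\chi:\Gamma\to\mathrm{GL}(V)$ be a finite-dimensional complex representation. A *section* is a function $f:\mathbb H\to V$ with $f(\gamma z)=\chi(\gamma)f(z)$. We write $\Delta$ for the nonnegative Laplacian, $\psi$ for the digamma function, and $\lambda=s(1-s)$.

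The twist has *non-expanding cusp monodromy* (NECM) if all eigenvalues of $\chi(\gamma)$ have modulus one for every parabolic $\gamma$. Jordan blocks are allowed.

### 1.1 Previous results

**Eisenstein series.** Deitmar and Monheim [DM] obtained convergence, continuation and the functional equation for lattices and twists that are unitary at the cusps. The cuspidal theory was developed further in [De]. The scattering theory of Bunke and Olbrich [BO] admits another class of twists, and overlaps with Theorems 1 and 2 below for unipotent cusp monodromy. For general NECM twists, Fedosova and Pohl [FP1] proved convergence and posed meromorphic continuation as the next problem.

**Zeta functions.** Let $P$ run over the primitive hyperbolic conjugacy classes, with lengths $\ell_P$. The product
$$Z(s)=\prod_P\prod_{k\ge0}\det\big(1-\chi(P)e^{-(s+k)\ell_P}\big)$$
converges in a half-plane exactly when $\chi$ has NECM [FP2]. Its continuation is known for the large class of groups known to admit a strict transfer operator approach [FP2, PW].

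For *unitary* twists, $Z$ has a factorization in terms of resonances. See [V] for lattices, and Doll and Pohl [DP], extending [BJP], for infinite covolume. Pohl's 2026 survey [P, §4] states the extension to NECM twists as an expectation.

**Trace formula.** Müller [M] proved the non-unitary trace formula for compact quotients. The non-compact case is the stated goal of [DM] and is described as open in [FP1].

### 1.2 Fourier modes

The surface $X$ consists of a compact orbifold $X_0$ with boundary and finitely many ends $\mathfrak a$. Each end has metric $(dx^2+dy^2)/\delta(y)^2$, where $x\in\mathbb R/\ell_{\mathfrak a}\mathbb Z$ and $y>y_{\mathfrak a}$. For suitable $\sigma_{\mathfrak a}\in\mathrm{PSL}_2(\mathbb R)$:

- In a cusp, $z=\sigma_{\mathfrak a}(x+iy)$, $\delta=y$, $\ell_{\mathfrak a}=1$, and $y_{\mathfrak a}=Y$ is a fixed large number.
- In a funnel, $z=\sigma_{\mathfrak a}(ie^{x+iy})$, $\delta=\cos y$, and $y_{\mathfrak a}=0<y<\pi/2$.

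Let $\gamma_{\mathfrak a}\in\Gamma$ act by $x\mapsto x+\ell_{\mathfrak a}$. Write $M_{\mathfrak a}=\chi(\gamma_{\mathfrak a})=e^{2\pi iA_{\mathfrak a}}$, where the eigenvalues of $A_{\mathfrak a}$ have real part in $[0,1)$.

A *mode* is a triple $j=(\mathfrak a,n,\nu)$, with $n\in\mathbb Z$ and $\nu$ an eigenvalue of $A_{\mathfrak a}$. Let $V_j$ be the generalized $\nu$-eigenspace. Put $\Omega_j=2\pi(n+A_{\mathfrak a})/\ell_{\mathfrak a}$ on $V_j$, let $\omega_j$ be its only eigenvalue, and put $\langle n\rangle=1+|n|$. In each end a section has an expansion (compare [FPR])
$$f=\ell_{\mathfrak a}^{-1/2}\sum_j e^{i\Omega_jx}f_j(y),$$
and $\Delta f=\lambda f$ becomes
$$-f_j''+\Omega_j^2f_j=\lambda\delta^{-2}f_j. \tag{1}$$

A cusp mode is *singular* if $\omega_j=0$. Singular modes and funnel modes are called *open*, and the other modes *closed*.

Let $U=\bigoplus V_j$ and $N=\bigoplus\Omega_j$, summed over the singular modes. Thus $U=\bigoplus_{\text{cusps}}U_{\mathfrak a}$, where $U_{\mathfrak a}$ is the generalized $1$-eigenspace of $M_{\mathfrak a}$, and $N$ is nilpotent. Put $d=\dim U$. The finite sum
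$$F_s(y)=y^s\sum_{k\ge0}\frac{(Ny/2)^{2k}}{k!\,(s+\frac12)_k}$$
solves (1). Its Wronskian is $F_s'F_{1-s}-F_sF_{1-s}'=2s-1$.

Define matrix solutions $O_{j,s}$ of (1) as follows.

- For singular modes, $O_s=F_{1-s}$.
- For closed modes, $O_{j,s}=\sqrt y\,K_{s-1/2}(\pm\Omega_jy)$. The sign is chosen so that $-\pi/2<\arg(\pm\omega_j)\le\pi/2$.
- For funnel modes, $O_{j,s}=H_{j,s}(y)H_{j,s}(0)^{-1}$, where
$$H_{j,s}(y)=\frac{\cos^sy}{\Gamma(s+\frac12)}\,{}_2F_1\Big(\frac{s+i\Omega_j}2,\frac{s-i\Omega_j}2;s+\frac12;\cos^2y\Big).$$

A mode is *outgoing* if it equals $O_{j,s}(y)v_j$ for some $v_j\in V_j$. A section is outgoing if all its modes are outgoing outside a compact set.

Let $\mathcal W$ be the Hilbert space of sequences $(v_j)$, indexed by the open modes, with $\sum\langle n\rangle|v_j|^2<\infty$. For a lattice, $\mathcal W=U$.

### 1.3 Results

**Theorem 1.** *Let $\chi$ be arbitrary.*

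*(a) There are unique meromorphic families $E(s):\mathcal W\to C^\infty$ and $\Phi(s):\mathcal W\to\mathcal W$ on $\mathbb C$ with the following property. The section $E(s)v$ satisfies $\Delta E(s)v=\lambda E(s)v$, its closed modes are outgoing, and its open modes are $O_{1-s}(y)v+O_s(y)\Phi(s)v$. The operator $1+\Phi(s)$ is trace class, and*
$$E(s)=E(1-s)\Phi(s),\qquad \Phi(1-s)\Phi(s)=1.$$

*(b) There is a unique meromorphic family $G(s):L^2_{\rm comp}\to L^2_{\rm loc}$ such that $G(s)h$ is an outgoing solution of $(\Delta-\lambda)f=h$. Its poles have finite rank.*

*(c) Suppose that $\Gamma$ is a lattice and that no $M_{\mathfrak a}$ has a positive real eigenvalue other than $1$. Then, for $s$ outside a discrete set, $E(s)$ maps $U$ isomorphically onto the space of $\lambda$-eigensections of polynomial growth in the cusps.*

Let $k_s(z,w)$ be the kernel of $(\Delta-\lambda)^{-1}$ on $\mathbb H$.

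**Theorem 2.** *Let $\chi$ have NECM and let $\operatorname{Re}s$ be large. Then $G(s)$ has kernel $\sum_\gamma k_s(z,\gamma w)\chi(\gamma)$, and for $v\in U_{\mathfrak a}$,*
$$(E(s)v)(z)=\sum_{\gamma\in\langle\gamma_{\mathfrak a}\rangle\backslash\Gamma}\chi(\gamma)^{-1}\Psi(\sigma_{\mathfrak a}^{-1}\gamma z),\qquad \Psi(x+iy)=e^{iNx}F_s(y)v. \tag{2}$$

If $M_{\mathfrak a}v=v$, then $\Psi=y^sv$ and (2) is the series of [DM, FP1]. Hence all Eisenstein series of [FP1] continue meromorphically to $\mathbb C$.

For the next two theorems, assume NECM. Let $|X|$ be the area of the convex core. For each cone point choose a rotation $R\in\Gamma$ through $2\pi/m$ generating its stabilizer, where $m=m_R$. Set
$$\mathcal E(u)=\sum_R\sum_{l=1}^{m-1}\frac{\operatorname{tr}\chi(R^l)}{m}\,\frac{\cosh(u/2)}{\cosh u-\cos(2\pi l/m)}.$$
Define $Z_\infty$, up to a constant factor, by
$$\frac{Z_\infty'}{Z_\infty}(s)=\frac{|X|\dim V}{2\pi}(2s-1)\psi(s)-\int_0^\infty e^{-(s-1/2)u}\mathcal E(u)\,du .$$
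The last fraction in $\mathcal E$ equals $\sum_{k\ge0}e^{-(k+1/2)u}\sum_{|a|\le k}e^{2\pi ial/m}$. So $Z'_\infty/Z_\infty$ is meromorphic, with at most simple poles at $s=-k$, of residue
$$(2k+1)\dim V\Big(\frac{|X|}{2\pi}+\sum_R\frac1m\Big)-\sum_R\sum_{|a|\le k}\dim\ker\big(\chi(R)-e^{2\pi ia/m}\big).$$
This is an integer by Gauss–Bonnet. Thus $Z_\infty$ is meromorphic, with this explicit divisor.

Put $\beta=2^d\prod|1-\mu|$, where $\mu$ runs over the eigenvalues $\ne1$ of all cusp monodromies $M_{\mathfrak a}$, with algebraic multiplicity. Define
$$\Xi(s)=\frac{Z(s)}{Z_\infty(s)\,\Gamma(s-\frac12)^d\,\beta^s},\qquad \varphi(s)=\det(-\Phi(s)),$$
$$Z_F(s)=\prod_{\text{funnels}}e^{-s\ell_{\mathfrak a}\dim V/4}\prod_{k\ge1\text{ odd}}\ \prod_\pm\det\big(1-M_{\mathfrak a}^{\pm1}e^{-(s+k)\ell_{\mathfrak a}}\big).$$

Finally, let $\Sigma_+=\{k+\frac12:k\ge1,\ N^{2k}\ne0\}$, a finite set, and let $\Sigma=\Sigma_+\cup\{\frac12\}$. If some funnel monodromy has an eigenvalue in $\exp(\ell_{\mathfrak a}(\frac12+\mathbb Z))$, add $-\frac12,-\frac32,\dots$ to $\Sigma$.

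**Theorem 3.** *Let $\chi$ have NECM. Then $Z$ is meromorphic on $\mathbb C$, and the following hold.*

*(a) $\Xi$ is an entire function of order at most $2$ divided by a polynomial with roots in $\Sigma_+$.*

*(b) For $\rho\notin\Sigma$, the order of $\Xi$ is the resonance multiplicity:* $\operatorname{ord}_\rho\Xi=\operatorname{rank}\operatorname{Res}_{s=\rho}G(s)$.

*(c)* $\ \Xi(1-s)/Z_F(1-s)=\varphi(s)\,\Xi(s)/Z_F(s)$.

By Hadamard's theorem, $\Xi$ is the exponential of a polynomial of degree at most two times a product of genus two over its divisor. This is the factorization expected in [P], up to the orders at the half-integers in $\Sigma$. At those points I give the order only as that of the determinant of §5. Some exceptions are unavoidable, as the example below shows.

**Theorem 4.** *Let $\Gamma$ be a lattice and let $\chi$ have NECM. For even $g\in C_c^\infty(\mathbb R)$ put $\hat g(r)=\int g(u)e^{iru}du$, and write $\rho=\frac12+ir_\rho$. Then*
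$$\begin{aligned}
&\sideset{}{'}\sum_{\operatorname{Re}\rho\ge1/2}\operatorname{ord}_\rho(\Xi)\,\hat g(r_\rho)-\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\mathbb R}\hat g(r)\frac{\varphi'}{\varphi}(\tfrac12+ir)\,dr\\
&\quad=\frac{|X|\dim V}{4\pi}\int_{\mathbb R}\hat g(r)\,r\tanh(\pi r)\,dr+\sum_P\sum_{n\ge1}\frac{\ell_P\operatorname{tr}\chi(P^n)}{2\sinh(n\ell_P/2)}\,g(n\ell_P)\\
&\qquad+\int_0^\infty g(u)\mathcal E(u)\,du-g(0)\log\beta+\frac d2\hat g(0)-\frac d{2\pi}\int_{\mathbb R}\hat g(r)\psi(1+ir)\,dr.
\end{aligned}$$
*The spectral sum converges absolutely, and points with $\operatorname{Re}\rho=\frac12$ have weight $\frac12$. The principal value at infinity is taken along the heights specified in §7.*

**Example.** Let $\mathrm{PSL}_2(\mathbb Z)$ act on polynomials of degree at most two by $(\chi(\gamma)^{-1}p)(t)=(ct+d)^2p(\gamma t)$, where $(c,d)$ is the bottom row of $\gamma$.

For $v=1$ and large real $s$, the $t^2$-coefficient of (2) is positive. Hence $\Phi(s)v\notin\ker N$. So the series of [FP1] are not closed under $s\mapsto1-s$, and the larger family (2) is needed.

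Also $Z(s)=Z_1(s-1)Z_1(s)Z_1(s+1)$, where $Z_1$ is the untwisted zeta function. Since $Z_1$ has a pole at $\frac12$, the function $\Xi$ has a pole at $\frac32\in\Sigma_+$.

**Method.** We combine the truncation of Lax–Phillips and Colin de Verdière [LP, CdV] with Dirichlet-to-Neumann gluing of determinants in the spirit of [BFK]. The modes on which $\Delta$ is not coercive are solved explicitly and replaced by a boundary condition. Self-adjointness is never used. The untwisted factor $Z_F$ appears in [BJP].

## 2. Estimates for the modes

For each end, choose an inner product on $V$ making the generalized eigenspaces of $A_{\mathfrak a}$ orthogonal. Choose a set $L$, consisting of all open modes and finitely many closed modes, such that for some $c_0>0$
$$\operatorname{Re}\langle\Omega_j^2v,v\rangle\ge c_0\langle n\rangle^2|v|^2\qquad(j\notin L). \tag{3}$$

**Under NECM we take $L$ to be exactly the open modes.** This is possible because the closed $\omega_j$ are then real with $|\omega_j|\gg\langle n\rangle$, and rescaling a Jordan basis makes the nilpotent part of $A_{\mathfrak a}$ arbitrarily small.

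For $j\in L$ put
$$p_{j,s}(y)=O_{j,s}(y)O_{j,s}(y_{\mathfrak a})^{-1},\qquad B_j(s)=-p_{j,s}'(y_{\mathfrak a}).$$
Let $c_{j,s}$ be the solution of (1) with value $0$ and derivative $1$ at $y_{\mathfrak a}$. It is entire in $s$.

All these matrices are holomorphic functions of $\Omega_j$, so they commute. Since $\Omega_j-\omega_j$ does not depend on $n$, Cauchy's formula turns scalar estimates on discs of fixed radius about $\omega_j$ into matrix estimates. We use this without further comment.

**Lemma 5.** *For funnel modes the following hold.*

*(a) The zeros of $Z_F$, with multiplicity, are those of all the functions $\det H_{j,s}(0)$ together. If $\rho\notin\Sigma$ and $v\ne0$, then $H_{j,\rho}(\cdot)v\not\equiv0$.*

*(b) If $s$ has distance at least $\varepsilon$ from the zeros of $\det H_{j,\cdot}(0)$, then*
$$\|B_j(s)-\operatorname{sgn}(n)\Omega_j\|\ll_\varepsilon(1+|s|)^2/\langle n\rangle .$$

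*(c) For $s$ in a compact set, $y$ in a compact subset of $[0,\pi/2)$, and $|n|$ large,*
$$\|p_{j,s}(y)\|\ll e^{-2\pi|n|y/\ell_{\mathfrak a}},\qquad\|c_{j,s}(y)\|\ll e^{2\pi|n|y/\ell_{\mathfrak a}}.$$

*(d) For fixed large real $s$, we have $\int_0^{\pi/2}\|p_{j,s}\|^2\delta^{-2}dy\ll\langle n\rangle^{-1}$.*

*Proof.* (a) Gauss's connection formula gives
$$H_{j,s}(0)=\sqrt\pi\prod_\pm\Gamma\Big(\frac{s+1\pm i\Omega_j}2\Big)^{-1},\qquad H_{j,s}'(0)=-2\sqrt\pi\prod_\pm\Gamma\Big(\frac{s\pm i\Omega_j}2\Big)^{-1}.$$
This proves the first claim. Both matrices can be singular only if $s+\frac12\in\mathbb Z_{\le0}$ and $i\omega_j\in\frac12+\mathbb Z$, which proves the second.

(b) Put $t=s-\frac12$ and $\varpi(z)=\Gamma(z+\frac34)/\Gamma(z+\frac14)$. Then $B_j=b(\Omega_j)$, where
$$b(\omega)=2\varpi\big(\tfrac{t+i\omega}2\big)\varpi\big(\tfrac{t-i\omega}2\big). \tag{4}$$
Stirling's formula gives $\varpi(z)=z^{1/2}(1+O(z^{-2}))$ for $|\arg z|\le3\pi/4$. The reflection formula then gives $\varpi(z)\ll(1+|z|)^{1/2}$ away from its poles.

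Note that $\operatorname{Im}\omega$ is bounded. If $|\omega|\ge C(1+|s|)$, we obtain $b=\pm\omega+O((1+|s|)^2/|\omega|)$, with the sign of $\operatorname{Re}\omega$. Otherwise both $b$ and $\omega$ are $O(1+|s|)$. This proves (b).

(c) Put $\theta=\pi/2-y$. The Mehler–Dirichlet formula for the scalar function $H$ reads
$$H=\frac{2^{s-1}(\sin\theta)^{1-s}}{\sqrt\pi\,\Gamma(s)}\int_{-\theta}^\theta e^{\omega u}(\cos u-\cos\theta)^{s-1}du .$$
It extends to all $s$ by Taylor expansion at the endpoints. Watson's lemma gives
$$H=2^{s-1}\pi^{-1/2}\omega^{-s}e^{\omega\theta}(1+O(1/\omega))$$
as $\operatorname{Re}\omega\to+\infty$, locally uniformly in $s\in\mathbb C$ and $\theta\in(0,\pi/2]$. Since $H$ is even in $\omega$, the bound for $p$ follows. The bound for $c$ follows from Gronwall's inequality applied to
$$c(y)=\frac{\sinh\omega y}\omega-\lambda\int_0^y\frac{\sinh\omega(y-y')}{\omega}\,\frac{c(y')}{\cos^2y'}\,dy'.$$

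(d) The Hermitian parts of $\Omega_j^2$ are uniformly bounded below. So for large $s$, equation (1) shows that $u=|p_{j,s}v|^2$ satisfies $u''\ge\delta^{-2}u$. Take a smooth $\kappa\ge0$ that vanishes near $0$ and equals $1$ for $y\ge\pi/4$. As $u$ and $u'$ vanish at $\pi/2$, we get $\int\kappa u\delta^{-2}\le\int\kappa''u$. Now apply (c) on $[0,\pi/4]$. ∎

**Lemma 6.** *For every sufficiently large integer $s$ and all $j\in L$, the matrix $B_j(s)$ is defined and $\operatorname{Re}\langle B_j(s)v,v\rangle\ge0$.*

*Proof.* In a funnel, (4) gives $B_j=(t^2+4\pi^2n^2/\ell_{\mathfrak a}^2)^{1/2}+O(1)$, uniformly in $j$. For singular modes, $B_j=(s-1)/Y+o(1)$ by the definition of $F_{1-s}$.

For the finitely many closed modes in $L$, put $s=m+1$. The elementary formula for $K_{m+1/2}$ shows that $z^{m+1/2}K_{m+1/2}(z)$ is a nonzero constant multiple of
$$e^{-z}\sum_{k=0}^m\frac{z^k}{k!}\prod_{l=0}^{k-1}\frac{2m-2l}{2m-l}.$$
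By dominated convergence this tends to $1$ locally uniformly on $\mathbb C$ as $m\to\infty$. Hence $O_{j,s}(Y)$ is invertible, and again $B_j=(s-1)/Y+o(1)$. ∎

In particular, every $p_{j,s}$ is meromorphic in $s$.

## 3. Proof of Theorem 1

### The truncated problem

Choose a smooth invariant Hermitian metric $|\cdot|_z$ on $\mathbb H\times V$ that equals $|e^{-2\pi iA_{\mathfrak a}x/\ell_{\mathfrak a}}v|$ on a neighbourhood of the closure of each end. Distinct modes are then orthogonal in $L^2$.

Let $\Pi$ be the orthogonal projection that deletes the modes $j\in L$ in the ends, and let $\mathcal H=\Pi L^2$. Let $\mathcal V$ consist of those $u\in\mathcal H$ whose modes $j\notin L$ are continuous across $y=Y$ and for which
$$\|u\|_{\mathcal V}^2=\|u\|^2_{H^1(X_0)}+\sum_{j\notin L}\int_Y^\infty\big(|u_j'|^2+\langle n\rangle^2|u_j|^2\big)\,dy<\infty .$$
The subspace $\Pi C_c^\infty$ is dense in $\mathcal V$. Let $\mathcal V'$ be the antidual, and let $\iota:\mathcal V\to\mathcal H\to\mathcal V'$ be the inclusion.

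For $j\in L$, let $\tau_ju$ be the $j$-th mode of the boundary value of $u|_{X_0}$. The trace theorem gives
$$\sum_{j\in L}\langle n\rangle|\tau_ju|^2\ll\|u\|_{\mathcal V}^2. \tag{5}$$

**Lemma 7.** *The $k$-th singular value of $\mathcal V\to\mathcal H$ is $O(k^{-1/2})$. Hence that of $\iota$ is $O(1/k)$.*

*Proof.* We count the min–max values at most $\Lambda$ of $\|u\|_{\mathcal V}^2/\|u\|_{\mathcal H}^2$ by Neumann bracketing. The compact part contributes $O(\Lambda)$. On $[2^lY,2^{l+1}Y]$ the values for a mode are at least $\pi^2k^2+4^lY^2\langle n\rangle^2$, with $k\ge0$ and bounded multiplicity. For each $l$, there are $O(2^{-l}\Lambda)$ pairs $(k,n)$ for which this is at most $\Lambda$. The total is $O(\Lambda)$. ∎

**Lemma 8.** *Suppose $(\Delta-\lambda)f\in L^2_{\rm comp}$. The following are equivalent:*

1. *the modes $j\notin L$ are outgoing outside a compact set;*
2. *$\Pi f\in\mathcal V$;*
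3. *$\Pi f$ has polynomial growth in the cusps.*

*Proof.* By (3), $\operatorname{Re}\omega_j\ne0$ for $j\notin L$. For any cusp mode with this property, Bessel asymptotics show that outgoing solutions decay exponentially and all others grow exponentially. So each of 2 and 3 implies 1.

Assume 1, and take $Y_1$ beyond the compact set with $|\lambda|Y_1^{-2}\le c_0/2$. Integration by parts and (3) give
$$\int_{Y_1}^\infty\big(|f_j'|^2+\tfrac{c_0}2\langle n\rangle^2|f_j|^2\big)dy\le|f_j(Y_1)|\,|f_j'(Y_1)| .$$
The right side is summable because $f$ is smooth near $y=Y_1$. Since $f\in H^2_{\rm loc}$, this proves 2.

Under 2, the periodic function $e^{-2\pi iA_{\mathfrak a}x}\Pi f$ lies in $L^2(dx\,dy)$. For large $y$ it solves a uniformly elliptic equation with bounded coefficients. Interior estimates show that it is bounded there, which gives 3. ∎

For a section $\eta$, let $\eta^\flat=\langle\cdot,\eta\rangle_z$, a section of the dual flat bundle. On $\mathcal V$ define
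$$q(u,\eta)=\int_{X_0}du\cdot d\eta^\flat\,d\mu+\sum_{j\notin L}\int_Y^\infty\big(\langle u_j',\eta_j'\rangle+\langle\Omega_j^2u_j,\eta_j\rangle\big)dy .$$
On $X_0$ we have $du\cdot du^\flat=|du|^2+O(|du||u|)$. With (3), this gives
$$\operatorname{Re}q(u,u)+C\|u\|_{\mathcal H}^2\gg\|u\|_{\mathcal V}^2.$$
Put
$$Q(s)=q-\lambda\iota+\sum_{j\in L}\tau_j^*B_j(s)\tau_j:\ \mathcal V\to\mathcal V'.$$
It is bounded away from the poles of the $B_j$, by (5) and Lemma 5(b).

Fix a large integer $s_0$. By Lemma 6 and the Lax–Milgram theorem, $Q(s_0)$ is invertible. With $\zeta=\lambda-s_0(1-s_0)$ and $S=Q(s_0)^{-1}\iota$, we have
$$Q(s_0)^{-1}Q(s)=1-\zeta S+C(s),\qquad C(s)=Q(s_0)^{-1}\sum_{j\in L}\tau_j^*\big(B_j(s)-B_j(s_0)\big)\tau_j. \tag{6}$$
The summands have bounded rank and norm $O(\langle n\rangle^{-2})$, and only finitely many have a pole in any bounded set. So $C(s)$ is a meromorphic trace class family with poles of finite rank.

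The operator $S$ is compact, and (6) is the identity at $s_0$. By the meromorphic Fredholm theorem [GS], $Q(s)^{-1}$ is meromorphic on $\mathbb C$ with poles of finite rank.

### Gluing

Let $f\in L^2_{\rm loc}$ and $u=\Pi f\in\mathcal V$. Suppose that for $j\in L$ and $y>y_{\mathfrak a}$ we have $\delta^2(-f_j''+\Omega_j^2f_j)-\lambda f_j=h_j$, where $h\in L^2_{\rm comp}$, and that the Cauchy data at $y_{\mathfrak a}$ grow at most polynomially in $n$. For $\eta\in C_c^\infty$, Green's formula gives the distributional identity
$$\begin{aligned}\langle(\Delta-\lambda)f,\eta\rangle={}&\langle(q-\lambda\iota)u,\Pi\eta\rangle+\langle(1-\Pi)h,\eta\rangle\\&+\sum_{j\in L}\big(\langle f_j-\tau_ju,\eta_j'\rangle-\langle f_j',\eta_j\rangle\big)\Big|_{y=y_{\mathfrak a}+}.\end{aligned}\tag{7}$$

Let $J(s)u$ be the extension of $u\in\mathcal V$ by the modes $p_{j,s}\tau_ju$, $j\in L$. It lies in $L^2_{\rm loc}$ by Lemma 5(c). Formula (7) becomes
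$$\langle(\Delta-\lambda)J(s)u,\eta\rangle=\langle Q(s)u,\Pi\eta\rangle .$$

**Uniqueness.** Let $s$ avoid the poles of the $p_{j,s}$ and of $Q(s)^{-1}$. By Lemma 8, an outgoing eigensection has the form $J(s)u$ with $u\in\mathcal V$. Then $Q(s)u=0$, so it vanishes. This proves the uniqueness claims.

**The resolvent.** For $h\in L^2_{\rm comp}$, define $G(s)h$ by
$$\begin{aligned}\Pi G(s)h&=u:=Q(s)^{-1}\Big(\Pi h+\sum_{j\in L}\tau_j^*\int p_{j,s}h_j\,\delta^{-2}dy\Big),\\
(G(s)h)_j(y)&=p_{j,s}(y)\tau_ju+\int c_{j,s}(y_<)p_{j,s}(y_>)h_j(y')\frac{dy'}{\delta(y')^2}\qquad(j\in L).\end{aligned}\tag{8}$$
Here $y_<=\min(y,y')$, $y_>=\max(y,y')$, and the integrals run over the end.

By Lemma 5(c), this is a meromorphic family $L^2_{\rm comp}\to L^2_{\rm loc}$. Its poles have finite rank because $p_{j,s}+c_{j,s}B_j(s)$ is entire. The identity $c'p-cp'=1$ and (7) give $(\Delta-\lambda)G(s)h=h$. The solution is outgoing by (8) and Lemma 8. This proves (b).

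**The Eisenstein family.** We suppress the index $j$ on operators acting on all open modes at once. For $v\in\mathcal W$ put
$$b=O_{1-s}(y_{\mathfrak a})v,\qquad u=Q(s)^{-1}\tau^*\big(B(s)-B(1-s)\big)b,$$
$$E(s)v=J(s)u+(p_{1-s}-p_s)b,$$
where the last term is supported in the ends. By (7), $E(s)v$ is an eigensection. It is meromorphic in $L^2_{\rm loc}$, hence in $C^\infty$ by elliptic regularity.

Its closed modes are outgoing, and its open modes are $p_{1-s}b+p_s(\tau u-b)$. Thus it has the required form, with
$$-O_s(y_{\mathfrak a})\Phi(s)O_{1-s}(y_{\mathfrak a})^{-1}=1+\tau Q(s)^{-1}\tau^*\big(B(1-s)-B(s)\big). \tag{9}$$
The last term is trace class by the same estimate as for $C(s)$. Since $O_s(y_{\mathfrak a})-1$ has finite rank, $1+\Phi(s)$ is trace class.

For closed modes, $O_{j,s}=O_{j,1-s}$. The open modes of $E(s)v-E(1-s)\Phi(s)v$ are $O_{1-s}(y)(1-\Phi(1-s)\Phi(s))v$. So this eigensection is outgoing at $1-s$ and vanishes. Both functional equations follow, proving (a).

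Under the hypothesis of (c), every closed mode has $\operatorname{Re}\omega_j\ne0$. By Lemma 8 and its proof, an eigensection has polynomial growth exactly when its closed modes are outgoing. For $s\notin\frac12+\mathbb Z$ its singular part is uniquely of the form $F_sv+F_{1-s}w$. By uniqueness it equals $E(s)v$ for $s$ outside a discrete set. ∎

## 4. Proof of Theorem 2

From now on $\chi$ has NECM. The following bound is essentially known; compare [EKMZ, FP2].

**Lemma 9.** *There is $\alpha>0$ such that*
$$e^{-\alpha\operatorname{dist}(z,w)}|v|_w\ll|v|_z\ll e^{\alpha\operatorname{dist}(z,w)}|v|_w$$
*for all $v\in V$, all $z\in\mathbb H$, and all $w$ lying over a fixed compact subset of $X$.*

*Proof.* In a cusp write $A_{\mathfrak a}=A^{\rm ss}+A^{\rm nil}$. Here $A^{\rm ss}$ is Hermitian. Choose a real diagonal matrix $\Lambda$ in a Jordan basis such that $y^\Lambda A^{\rm nil}y^{-\Lambda}=A^{\rm nil}/y$. Then $\xi=y^\Lambda e^{-2\pi iA_{\mathfrak a}x}v$ satisfies
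$$y\partial_y\xi=\Lambda\xi,\qquad y\partial_x\xi=-2\pi i(yA^{\rm ss}+A^{\rm nil})\xi.$$
Hence $\log|\xi|$ has bounded hyperbolic gradient.

Modify the metric high in the cusps to $|v|_z'=|\xi|$. In the funnels $dx$ is bounded, so $\log|v|'_z$ is Lipschitz on $\mathbb H$, uniformly in $v\ne0$. The two metrics differ by at most a power of the cusp height of $z$, and this height is $O(e^{\operatorname{dist}(z,w)})$. ∎

In particular, $\|\chi(\gamma)\|\ll e^{\alpha\operatorname{dist}(i,\gamma i)}$, and the eigenvalues of $\chi(P)$ have modulus at most $e^{\alpha\ell_P}$.

For large $\operatorname{Re}s$, every solution of (1) that stays bounded far out in its end is outgoing. Indeed, the other solutions grow exponentially for closed modes, at least like $y^{\operatorname{Re}s}$ for singular modes, and like $\delta^{1-\operatorname{Re}s}$ in funnels.

Write $\sigma_{\mathfrak a}^{-1}\gamma z=x_\gamma+iy_\gamma$, choosing coset representatives with $0\le x_\gamma<1$. The norm at $z$ of the corresponding term in (2) is $|\Psi(x_\gamma+iy_\gamma)|_{\gamma z}$. When $y_\gamma\le Y$, Lemma 9 bounds this by $O(y_\gamma^{\operatorname{Re}s-\alpha})$.

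The horodiscs $\gamma^{-1}\sigma_{\mathfrak a}\{y>Y\}$ are disjoint. For $t<Y$, those with $y_\gamma>t$ come within distance $\log(Y/t)$ of $z$. Comparing areas shows that there are $O(1/t)$ of them, uniformly in $z$.

So for $\operatorname{Re}s>1+\alpha$, the series converges locally uniformly to an eigensection. This section is bounded on $X$, apart from the single term $\Psi$ in the cusp $\mathfrak a$. For large $\operatorname{Re}s$ it therefore has the modes prescribed in Theorem 1, and it equals $E(s)v$ by uniqueness.

Similarly, $k_s$ is locally square integrable and is $O(e^{-\operatorname{Re}s\cdot\operatorname{dist}(z,w)})$ away from the diagonal. By Lemma 9, the section $\int_{\mathbb H}k_s(z,w)h(w)\,d\mu(w)$ is bounded for $h\in L^2_{\rm comp}$ and large $\operatorname{Re}s$. It solves $(\Delta-\lambda)f=h$, so it is outgoing and equals $G(s)h$. ∎

## 5. A determinant and its divisor

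By (6) and Lemma 7, we may define the Fredholm determinants
$$D_0(s)=\det\big(Q(s_0)^{-1}Q(s)e^{\zeta S}\big),\qquad D(s)=Y^{-ds}Z_F(s)D_0(s).$$

**Proposition 10.** *Statements (a), (b) and (c) of Theorem 3 hold with $D$ in place of $\Xi$.*

*Proof.* **Functional equation.** We have $D_0(1-s)/D_0(s)=\det(Q(s)^{-1}Q(1-s))$. By the identity $\det(1+AB)=\det(1+BA)$, this is the determinant of (9), which equals $Y^{d(1-2s)}\varphi(s)$. This proves (c).

**Holomorphy.** Fix $\rho\notin\Sigma_+$. For singular modes $B_j$ is holomorphic at $\rho$, since $Y^{s-1}F_{1-s}(Y)$ is unipotent and holomorphic there.

Let $L_0$ be the finite set of funnel modes with $\det H_{j,\rho}(0)=0$. Let $W_0$, $\tau_0$ and $H_s$ be the direct sums of $V_j$, $\tau_j$ and $H_{j,s}$ over $L_0$. Let $Q^\circ$ be $Q$ with the terms $j\in L_0$ omitted. Then
$$\mathbf Q(s)=\begin{pmatrix}Q^\circ(s)&-\tau_0^*H_s'(0)\\-\tau_0&H_s(0)\end{pmatrix}:\ \mathcal V\oplus W_0\to\mathcal V'\oplus W_0$$
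is holomorphic near $\rho$, with Schur complement $Q(s)$. Therefore
$$\det\big(\operatorname{diag}(Q(s_0)^{-1},1)\,\mathbf Q(s)\operatorname{diag}(e^{\zeta S},1)\big)=D_0(s)\det H_s(0) \tag{10}$$
is holomorphic near $\rho$. By Lemma 5(a), it differs from $D$ by a holomorphic nonvanishing factor.

**Growth.** For singular modes, $B_j(s)$ is rational with poles in $\Sigma_+$, and is $O(|s|)$ at infinity. By (5) and Lemma 5(b), the trace norm of $C(s)$ is $O((1+|s|)^2)$ outside the $\varepsilon$-discs about $\Sigma_+$ and the zeros of $Z_F$.

We have $D_0=\det_2(1-\zeta S+C)\,e^{\operatorname{tr}C}$, and $S$ lies in every Schatten class with exponent $p>1$. For $1<p\le2$, the bound $|(1+z)e^{-z}|\le e^{c_p|z|^p}$ and Weyl's inequality give $\log|\det_2(1+A)|\le c_p\|A\|_p^p$. Also $\log|Z_F(s)|\le O((1+|s|)^2)$ by its product formula. Hence
$$\log|D(s)|\le C_p(1+|s|)^{2p}$$
outside the discs. For small $\varepsilon$, the components of their union have bounded diameter. The maximum principle extends the bound to all large $|s|$. Letting $p\to1$ proves (a).

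**Multiplicity.** Let $\rho\notin\Sigma$ and $\lambda_\rho=\rho(1-\rho)$. Let $\mathcal N$ be the space of principal parts at $\rho$ of meromorphic germs $\mathbf x(s)$ for which $\mathbf Q(s)\mathbf x(s)$ is holomorphic. Then
$$\operatorname{ord}_\rho D=\dim\mathcal N.$$
This is the Gohberg–Sigal multiplicity formula [GS] applied to (10). (A Schur complement reduces it to finite matrices, where it follows from the Smith normal form.)

Let $\mathbf J(s)(u,w)$ be the extension of $u$ by $H_s(y)w$ on $L_0$ and by $p_{j,s}\tau_ju$ on $L\setminus L_0$. This family is holomorphic, and $\mathbf J(\rho)$ is injective by Lemma 5(a). Thus $f(s)=\mathbf J(s)\mathbf x(s)$ is holomorphic exactly when $\mathbf x(s)$ is.

By (7), $\langle(\Delta-\lambda)f,\eta\rangle$ is the pairing of $\mathbf Q\mathbf x$ with $(\Pi\eta,(\eta_j'(0))_{j\in L_0})$. These vectors are dense in $\mathcal V\oplus W_0$. So $(\Delta-\lambda)f(s)$ is holomorphic, as a distribution, exactly when $\mathbf Q\mathbf x$ is. In that case
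$$\operatorname{Res}_\rho(\lambda-\lambda_\rho)^kf(s)=(\Delta-\lambda_\rho)^k\operatorname{Res}_\rho f(s)\qquad(k\ge0).$$
Since $\rho\ne\frac12$, the function $\lambda-\lambda_\rho$ is a local coordinate. Hence the residue determines the whole principal part. The coefficients of the principal part are killed by a power of $\Delta-\lambda_\rho$, so they are smooth.

Thus $\mathbf x\mapsto\operatorname{Res}_\rho f$ is injective on $\mathcal N$. We show that its image is $(\operatorname{Res}_\rho G)(C_c^\infty)$, which is the whole range of $\operatorname{Res}_\rho G$ because the rank is finite.

First let $h\in C_c^\infty$. For $j\in L\setminus L_0$, the integral in the second line of (8) is holomorphic at $\rho$. For $j\in L_0$, the mode $(G(s)h)_j$ is $H_{j,s}w_j(s)$ plus the solution of the inhomogeneous equation that vanishes near $\pi/2$. The latter is entire in $s$. So $G(s)h$ differs from some $\mathbf J(s)\mathbf x(s)$ by a holomorphic germ, and its residue lies in the image.

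Conversely, write an element of $\mathcal N$ as the principal part of $\mathbf x=\mathbf Q^{-1}\xi$ with $\xi$ holomorphic. It depends linearly and continuously on finitely many Taylor coefficients of $\xi$. Since $\dim\mathcal N<\infty$, we may take $\xi$ to be a polynomial with coefficients in the dense subspace $(\mathcal H\cap L^2_{\rm comp})\oplus W_0$. Then $f=\mathbf J\mathbf x$ is an outgoing solution of the homogeneous equation outside a fixed compact set containing $X_0$.

Take a cutoff $\kappa\in C_c^\infty(X)$ equal to $1$ near that set, and let $f^-$ be the principal part of $f$. The section $f_1=\kappa f^-+(1-\kappa)f$ is smooth and outgoing, and $f_1-f$ is holomorphic. Hence $h(s)=(\Delta-\lambda)f_1$ is holomorphic with values in $C_c^\infty$, and $f_1=G(s)h(s)$.

Expand $h(s)=\sum(\lambda-\lambda_\rho)^kh_k$. Since $G(s)(\Delta-\lambda)=1$ on $C_c^\infty$ by uniqueness,
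$$\operatorname{Res}_\rho f=(\operatorname{Res}_\rho G)\sum_{k<k_0}(\Delta-\lambda_\rho)^kh_k,$$
where $k_0$ is the order of the pole of $G$. This proves (b). ∎

## 6. Proof of Theorem 3

By Proposition 10, it suffices to prove that
$$\Xi(s)=e^{c_1+c_2s(1-s)}D(s) \tag{11}$$
for large real $s$, with constants $c_1,c_2$. We may assume that $s_0$ was chosen large enough for Theorem 2 and Lemma 5(d). For a function $A$ of $s$, write
$$[\![A]\!]=\frac{A(s)}{2s-1}-\frac{A(s_0)}{2s_0-1}.$$

The point-pair invariant $k=k_s-k_{s_0}$ is continuous and of constant sign. Regard it also as a function of $|z-w|^2/(\operatorname{Im}z\operatorname{Im}w)$. Standard formulas for the resolvent kernel [I, Chs. 1 and 10] give
$$k(0)=-\frac{[\![(2s-1)\psi(s)]\!]}{2\pi},\qquad g(u):=\int_{\mathbb R}k\big(4\sinh^2\tfrac u2+v^2\big)\,dv=[\![e^{-(s-1/2)|u|}]\!].$$

Let $X_T$ be obtained by cutting the cusps at $y=T$ and the funnels at $y=\pi/2-1/T$. Put
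$$\mathcal K_T=1_{X_T}\big(G(s)-G(s_0)\big)1_{X_T}.$$
By elliptic regularity, $G(s)-G(s_0)$ maps $L^2_{\rm comp}$ to $H^4_{\rm loc}$, so $\mathcal K_T$ is trace class. Its kernel is continuous by Theorem 2. A trace class operator with continuous kernel has trace equal to the integral over the diagonal [Br].

Let $a_T$ be the area of the funnel part of $X_T$. We compute
$$I_T=\operatorname{tr}\mathcal K_T-k(0)\,a_T\dim V$$
in two ways as $T\to\infty$.

### The geometric side

We have $\operatorname{tr}\mathcal K_T=\int_{X_T}\sum_\gamma k(z,\gamma z)\operatorname{tr}\chi(\gamma)\,d\mu$. Group the terms by conjugacy class and unfold. The resulting scalar orbital integrals are the classical ones [I, Ch. 10], and they depend only on the cyclic centralizers.

*Identity.* It contributes $k(0)|X|\dim V+o(1)$ to $I_T$.

*Elliptic classes.* They contribute $\int_0^\infty g\,\mathcal E\,du+o(1)$. Together with the identity, this is $-[\![Z_\infty'/Z_\infty]\!]+o(1)$.

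*Hyperbolic classes.* The orbital integral of $P^n$ is $\ell_Pg(n\ell_P)/(2\sinh(n\ell_P/2))$. The sum weighted by $\operatorname{tr}\chi(P^n)$ converges absolutely by Lemma 9. By dominated convergence these classes contribute $[\![Z'/Z]\!]+o(1)$.

*Parabolic classes.* Each eigenvalue $\mu$ of a cusp monodromy contributes
$$\int_0^T\sum_{n\ne0}\mu^nk(n^2/y^2)\frac{dy}{y^2}+o(1).$$
The error is $o(1)$ because the unfolded region differs from the strip $0<y<T$ by a subset of $\{y<Y\}$ that decreases to the empty set. The integral equals
$$2\int_0^\infty k(u^2)\sum_{1\le n\le uT}\frac{\operatorname{Re}\mu^n}n\,du.$$
For $\mu\ne1$ it tends to $-g(0)\log|1-\mu|$. For $\mu=1$ it is the classical parabolic term
$$[\![\log(T/2)-\psi(s+\tfrac12)+1/(2s-1)]\!]+o(1).$$

Adding these and using $\psi(s+\frac12)=\psi(s-\frac12)+2/(2s-1)$, we obtain
$$I_T=\Big[\!\!\Big[\frac{\Xi'}{\Xi}+d\log T-\frac d{2s-1}\Big]\!\!\Big]+o(1). \tag{12}$$

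### The spectral side

Split the trace according to the orthogonal decomposition of $L^2$ into $\mathcal H$ and the modes $j\in L$ in the ends. By (8), the $\mathcal H$-block of $G(s)$ is $Q(s)^{-1}$, and the $j$-th diagonal block has kernel
$$p_{j,s}(y)\,\Theta_j\,p_{j,s}(y')+c_{j,s}(y_<)p_{j,s}(y_>),\qquad\Theta_j=\tau_jQ(s)^{-1}\tau_j^*. \tag{13}$$

*The $\mathcal H$-block.* We have $Q(s)^{-1}-Q(s_0)^{-1}=(\zeta S-C)Q(s)^{-1}$. By Lemma 7 this is trace class from $\mathcal H$ to $\mathcal V$. So the block contributes $\operatorname{tr}(Q(s)^{-1}\iota-S)+o(1)$.

*The first term of (13).* Let a dot denote $\partial_s$. Differentiating (1) gives $(p\dot p'-p'\dot p)'=(2s-1)p^2\delta^{-2}$. Integration over the end yields
$$(2s-1)\int p_{j,s}^2\,\delta^{-2}dy=\dot B_j(s).$$
By (5), $\|\Theta_j\|\ll\langle n\rangle^{-1}$. With Lemma 5(d), this justifies taking the limit term by term. The total contribution is $[\![\sum_j\operatorname{tr}\Theta_j\dot B_j]\!]+o(1)$.

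On the other hand, differentiating the determinant gives
$$\frac{D_0'}{D_0}=\operatorname{tr}\big(Q^{-1}\dot Q+\dot\zeta S\big)=(2s-1)\operatorname{tr}(Q^{-1}\iota-S)+\sum_j\operatorname{tr}\Theta_j\dot B_j .$$
So the two contributions computed so far add up to $[\![D_0'/D_0]\!]+o(1)$.

*The second term of (13) in the cusps.* It is a polynomial in $N$, so its trace is $d$ times its scalar value at $N=0$. On the diagonal the trace is $d\,(y-Y^{2s-1}y^{2-2s})/(2s-1)$. Its contribution is
$$[\![d\log(T/Y)-d/(2s-1)]\!]+o(1).$$

*The second term of (13) in a funnel.* Summed over the modes, it is the outgoing Dirichlet Green kernel of the funnel. As in the proof of Theorem 2, this equals the bounded solution operator given by the method of images:
$$\sum_{n\in\mathbb Z}\big(k_s(z,\gamma_{\mathfrak a}^nw)-k_s(z,\gamma_{\mathfrak a}^nw^*)\big)M_{\mathfrak a}^n,$$
where $w^*$ is the reflection of $w$ in the boundary geodesic. The truncated difference between $s$ and $s_0$ is again trace class with continuous kernel.

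Write $\ell=\ell_{\mathfrak a}$ and $v=\tan y$, so that $d\mu=dx\,dv$. On the diagonal, the two arguments of $k$ are
$$4\sinh^2(n\ell/2)(1+v^2)\qquad\text{and}\qquad4\sinh^2(n\ell/2)+4v^2\cosh^2(n\ell/2).$$
After removing the identity term, which is accounted for by $a_T$, the integral over the funnel is
$$-\frac{\ell\dim V}4g(0)+\frac\ell4\sum_{n\ne0}\operatorname{tr}(M_{\mathfrak a}^n)\,g(n\ell)\Big(\frac1{\sinh(|n|\ell/2)}-\frac1{\cosh(n\ell/2)}\Big).$$
The bracket equals $4\sum_{k\ge1\text{ odd}}e^{-(k+1/2)|n|\ell}$. So the sum over all funnels is $[\![Z_F'/Z_F]\!]$.

Altogether,
$$I_T=\Big[\!\!\Big[\frac{D'}{D}+d\log T-\frac d{2s-1}\Big]\!\!\Big]+o(1).$$
Comparison with (12) shows that $(\Xi'/\Xi-D'/D)/(2s-1)$ is constant. This proves (11), and with it Theorem 3. ∎

## 7. Proof of Theorem 4

Write $s=\frac12+ir$. Choose $\sigma$ so large that the Euler product converges absolutely, and $\Xi$ has no zeros or poles, on $\operatorname{Re}s\ge\sigma$. Consider
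$$I=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}\hat g(r)\frac{\Xi'}{\Xi}(s)\,ds .$$
The function $\hat g$ is entire and decays rapidly in horizontal strips.

First insert the definition of $\Xi$. By Fourier inversion, a term $e^{-(s-1/2)u}$ in $\Xi'/\Xi$ contributes $g(u)$. This gives the hyperbolic term, the elliptic term and $-g(0)\log\beta$.

For the digamma terms, move the contour to $\operatorname{Re}s=\frac12$. The identity term follows from $\operatorname{Im}\psi(\frac12+ir)=\frac\pi2\tanh\pi r$. The last two terms of the formula follow from $-\psi(ir)=-\psi(1+ir)+1/(ir)$. Thus $I$ is the right side of Theorem 4.

Next move the whole contour to $\operatorname{Re}s=\frac12$. By Theorem 3(a), $\Xi$ has $O(T^{2+\varepsilon})$ zeros in $|s|\le T$. Those with $\operatorname{Re}\rho\ge0$ lie in a vertical strip, so the spectral sum converges absolutely.

Let $T\to\infty$ through heights for which $\pm T$ stay at distance at least $T^{-3}$ from the ordinates of these zeros. Such heights exist in every unit interval far enough out. Hadamard's factorization bounds $\Xi'/\Xi$ polynomially on the horizontal segments, so their contribution tends to zero. The residue theorem, with half residues on the critical line, gives
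$$I=\sideset{}{'}\sum_{\operatorname{Re}\rho\ge1/2}\operatorname{ord}_\rho(\Xi)\,\hat g(r_\rho)+\lim_{T\to\infty}\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-T}^T\hat g(r)\frac{\Xi'}{\Xi}(\tfrac12+ir)\,dr .$$

For a lattice $Z_F=1$, so Theorem 3(c) gives
$$\frac{\Xi'}\Xi(s)+\frac{\Xi'}\Xi(1-s)=-\frac{\varphi'}\varphi(s).$$
Symmetrizing the last integral under $r\mapsto-r$ yields the left side of Theorem 4. ∎
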